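# Weight systems, Hodge numbers and Calabi–Yau manifolds without mirror orbifolds

Claude

*Autonomous unpublished manuscript*

**Abstract.** For every $n\ge 8$, a simply connected Calabi–Yau $n$-fold with one modulus and a large complex structure limit is constructed whose rotated Hodge diamond is not the orbifold Hodge diamond of any projective variety with Gorenstein quotient singularities. Thus the existence of mirrors fails already at the level of Hodge numbers, even if orbifolds are allowed. For mirror manifolds it fails for every $n\ge7$.

## Introduction.

Two Calabi–Yau varieties $X$ and $Y$ of dimension $n$ pass the *topological mirror test* if
$$h^{p,q}(Y)=h^{n-p,q}(X)\qquad\text{for all }p,q. \tag{$*$}$$
This is the first requirement on a mirror pair [M3, §3]. In dimension four or more, the known constructions give varieties with no crepant resolution. One therefore allows $Y$ to have Gorenstein quotient singularities, and uses its orbifold Hodge numbers [BD].

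Which $X$ have a mirror is a basic question of the subject (see the introduction of [GS]). A rigid $X$ has no Kähler mirror, and there are non-rigid families with no maximally unipotent degeneration [R]. The expected answer, which goes back to Morrison [M1][M2], is that a mirror exists as soon as $X$ has a large complex structure limit. Deligne [D] considers the stronger condition that the limit mixed Hodge structure is of Hodge–Tate type.

We show that neither condition gives a partner satisfying $(*)$. For each $n\ge8$ we construct a smooth simply connected Calabi–Yau $n$-fold $X$ with $h^{n-1,1}=1$ and a large complex structure limit, such that *no projective variety $Y$ with Gorenstein quotient singularities satisfies $(*)$*. For $n\neq10$ the limit on $H^n$ is Hodge–Tate. For $n=7$ we obtain an $X$ for which no compact Kähler manifold satisfies $(*)$. These results are Theorem 4.2.2.

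For instance, our eightfold has
$$h^{8,0}=h^{7,1}=h^{6,2}=1,\qquad h^{5,2}=2,\qquad h^{4,3}=0.$$
A mirror orbifold would have $h^{1,1}=h^{2,2}=1$, so it would have no twisted sector of age at most two. Its classes of type $(3,2)$ would then be ordinary cohomology classes, and hard Lefschetz would contradict $h^{4,3}(Y)=0$.

The identity $(*)$ was proved for complete intersections coming from nef-partitions by Batyrev and Borisov [BB]. Batyrev [B2, Example 5.1] gave singular Calabi–Yau varieties with no mirror, because their stringy $E$-function is not a polynomial. This cannot happen for a manifold. Hard Lefschetz can fail for orbifold cohomology [F][MP], so its failure alone excludes only smooth mirrors. Our point is to make it fail in a range where twisted sectors are ruled out.

Our manifolds are complete intersections in smooth toric varieties, attached to a dual pair of Gorenstein cones as in [BN]. The cones are of the Clifford type introduced by Borisov and Li [BL]. Such cones are used for mirrors of noncommutative resolutions in [KaS][LLRS]. Our examples come from a particular choice of weights, for which all the box points that matter form a group of order eight.

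In Chapter 1, we review local $h^*$-polynomials and hypersurfaces in tori. In Chapter 2, we construct the manifolds from a weight system. In Chapter 3, we compute the Hodge numbers that we need and the limit mixed Hodge numbers. In Chapter 4, we prove an inequality for orbifolds, deduce the main theorem and give examples.

## Notation.

- All varieties are defined over $\mathbb C$.
- $|P|:=\dim P+1$ for a polytope $P$. The faces of $P$ include $P$ and $\emptyset$, and $|\emptyset|=0$.
- $S_d$ : the unimodular simplex of dimension $d$.
- $[k]_T:=1+T+\dots+T^{k-1}$, with $[0]_T=0$.
- $\langle k;l\rangle:=T^k+\dots+T^l$, which is $0$ if $l<k$.
- $E(Z)\in\mathbb Z[u,v]$ : the Hodge–Deligne polynomial of $Z$. We put $L:=uv$.
- A *Calabi–Yau $n$-fold* is a connected smooth projective variety of dimension $n$ with trivial canonical bundle and $h^{p,0}=0$ for $0<p<n$.

## 1. Local $h^*$-polynomials.

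### 1.1. Lattice polytopes.

We refer to [BKN, §2] for the notions in this section.

For a nonempty lattice polytope $P$, the polynomial $h^*_P$ is $(1-T)^{|P|}$ times the Ehrhart series of $P$. We put $h^*_\emptyset=1$. Let $c$ be the least positive integer such that $cP$ has an interior lattice point. Then $h^*_P$ has degree $|P|-c$, and its leading coefficient is the number of these points.

We write $g_{[G,P]}$ for Stanley's $g$-polynomial of an interval of faces, and $g_{[G,P]^*}$ for that of the opposite poset. Both are $1$ for a Boolean interval, and both have degree less than $(|P|-|G|)/2$ if $G\ne P$. If $[G,P]\setminus\{P\}$ is the face poset of a simplicial sphere with $h$-vector $(h_0,\dots,h_e)$, then $g_{[G,P]}=\sum_{i\le e/2}(h_i-h_{i-1})T^i$.

**Definition 1.1.1** [S]. The *local $h^*$-polynomial* of $P$ is
$$\ell^*_P=\sum_i\ell_i^*(P)T^i:=\sum_{G\le P}(-1)^{|P|-|G|}\,h^*_G\;g_{[G,P]^*}.$$

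**Theorem 1.1.2** [S][BM] (see [BKN, §2]).

1. $\ell^*_i(P)=\ell^*_{|P|-i}(P)\ge0$.
2. $h^*_P=\sum_{G\le P}\ell^*_G\,g_{[G,P]}$.
3. *If $\dim P>0$, then $\ell_0^*(P)=0$ and $\ell^*_1(P)$ is the number of interior lattice points of $P$.*
4. *If $P$ is a simplex with vertices $m_k$ placed at height one, then $\ell^*_i(P)$ counts the lattice points $\sum\lambda_km_k$ with $0<\lambda_k<1$ and $\sum\lambda_k=i$.*

**Lemma 1.1.3.** *Let $m\ge s\ge1$ and $P=2S_{2m-1}\times S_{s-1}$. The lowest term of $\ell^*_P$ is $\binom{m-1}{s-1}T^m$.*

*Proof.* We have $|P|=2m+s-1$. By symmetry, it suffices to show that the highest term is $\binom{m-1}{s-1}T^{m+s-1}$. This is the highest term of $h^*_P$, since $mP$ is the first dilate with interior lattice points and has $\binom{m-1}{s-1}$ of them.

We check that the other summands in Definition 1.1.1 have smaller degree. A nonempty face has the form $G=2S_{k-1}\times S_{l-1}$ with $k\le2m$ and $l\le s$. Since $P$ is simple, $g_{[G,P]^*}=1$. If $cG$ has an interior lattice point then $2c\ge k$. Hence $\deg h^*_G\le\lfloor k/2\rfloor+l-1$, which is less than $m+s-1$ unless $G=P$. The summand of the empty face has degree less than $|P|/2\le m+s-1$. ∎

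The following is the chimney lemma of [HPPS, §2].

**Lemma 1.1.4.** *Let $Q$ have a regular unimodular triangulation, and let $\varphi\ge0$ be an integral affine function on $Q$. Then $\{(x,z)\mid x\in Q,\ 0\le z\le\varphi(x)\}$ has a regular unimodular triangulation.*

*Proof.* We may assume $\varphi\neq0$. Pull back the triangulation, and refine the result to a regular triangulation which uses all lattice points. A maximal simplex lies over a unimodular simplex of $Q$. It has one vertical edge, necessarily of length one, and one vertex over each remaining vertex. So it is unimodular. ∎

### 1.2. Hypersurfaces in tori.

Let $Z_P$ be a nondegenerate hypersurface with Newton polytope $P\neq\emptyset$, in the torus of the affine lattice of $P$. Put
$$e(P):=L\,E(Z_P)-(L-1)^{\dim P},\qquad e(\emptyset):=1.$$

**Theorem 1.2.1** [BB][BM] (see also [KS, Theorem 1.5]).
$$e(P)=(-1)^{|P|}\sum_{G\le P}u^{|G|}\,\ell^*_G(v/u)\,g_{[G,P]}(L).$$

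An algebraic family over a small punctured $t$-disc has a *limit Hodge–Deligne polynomial* $E_\infty$. It is additive and multiplicative, and it equals $E$ on constant families. For a smooth projective family it is the alternating sum of the Hodge–Deligne polynomials of the limit mixed Hodge structures [KS, §1].

**Theorem 1.2.2** [KS, Corollary 1.4]. *Let $Z=\{\sum c_mt^{\omega(m)}\chi^m=0\}$ have Newton polytope $P$, and let $\mathcal S$ be the subdivision of $P$ given by the lower hull of the heights $\omega$. Assume that the truncations to the cells of $\mathcal S$ are nondegenerate. Then*
$$E_\infty(Z)=\sum_{\sigma\in\mathcal S,\ \sigma\not\subset\partial P}(1-L)^{\dim P-\dim\sigma}E(Z_\sigma).$$

## 2. The manifolds of a weight system.

### 2.1. Weight systems and dual cones.

Fix integers $a,b,s$ with
$$a\ge2,\qquad a<b\le 2a,\qquad s\ge1,$$
and put
$$r:=a+s-1,\qquad n:=2a+b+s-1.$$
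Note that $b\ge3$ and $r-1\ge s$.

**Definition 2.1.1.** The *weight system* of type $(a,b,s)$ is
$$w=(w_i)_{i\in I}:=\bigl(1^{2b},\ 2^{2a-b},\ 4^{s},\ (-4)^2,\ (-2)^{2r-2}\bigr),$$
where exponents denote repetition. Let $I_+=\{1,\dots,n+1\}$ index the positive weights in this order, and let $I_-$ index the $2r$ negative weights.

The positive weights have sum $4r+4$. We cut their list into consecutive blocks with sums $8,4,\dots,4$. To the first block we add the two weights $-4$, and to each other block two weights $-2$. This gives a partition
$$I=I_1\sqcup\dots\sqcup I_r$$
in which every part has total weight zero and contains two negative weights. The indices $1,2,3$ lie in $I_1$ and have weight $1$.

Let $\eta\in\mathbb Q^I$ have entries $0$ on $I_+$ and $1/2$ on $I_-$.

**Definition 2.1.2.** We define dual lattices of rank $D:=n+2r$ by
$$N:=\{\nu\in\mathbb Z^I\mid w\cdot\nu=0,\ \eta\cdot\nu\in\mathbb Z\},\qquad M:=(\mathbb Z^I+\mathbb Z\eta)/\mathbb Zw.$$
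Let $m_i\in M$ be the class of the $i$-th unit vector. Put
$$K:=\{\nu\in N_{\mathbb R}\mid \nu_i\ge0\text{ for all }i\},\quad \nabla:=\{\nu\in K\mid\eta\cdot\nu=1\},\quad \Delta:=\operatorname{conv}\{m_i\}.$$

The lattices are dual because $w_1=1$ makes $w$ primitive in $\mathbb Z^I+\mathbb Z\eta$. The indicator vector $e_j$ of $I_j$ is a lattice point of $\nabla$. The polytope $\Delta$ lies at height one with respect to $e_1+\dots+e_r=(1,\dots,1)$.

The cones over $\Delta$ and $\nabla$ are dual. Thus a face $F$ of $\Delta$ has a dual face $F^*$ of $\nabla$, and $|F|+|F^*|=D$.

**Lemma 2.1.3.** *The faces $F\ne\Delta$ are the simplices $\operatorname{conv}\{m_i\mid i\in A\}$ for which $\alpha:=\#(I_+\setminus A)$ and $\beta:=\#(I_-\setminus A)$ are both positive. For such a face, $g_{[F,\Delta]}=[\min(\alpha,\beta)]_T$.*

*Proof.* A subset of $I$ is the support of a nonzero element of $K$ exactly when it meets both $I_+$ and $I_-$. This gives the list of faces. The only linear relation among the $m_i$ is $\sum w_im_i=0$, so every proper subset of them is independent.

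The proper faces containing $F$ form the join of the boundaries of two simplices, with $\alpha$ and $\beta$ vertices. Its $h$-polynomial is $[\alpha]_T[\beta]_T$, and the last assertion follows. ∎

### 2.2. A smooth toric variety.

**Proposition 2.2.1.** *$\nabla$ is a lattice polytope with a regular unimodular triangulation.*

*Proof.* Let $\Sigma_k$ be the sum of the coordinates $\nu_i$ with $w_i=k$. The affine lattice of $\nabla$ consists of all $\nu\in\mathbb Z^I$ with
$$\Sigma_{-2}=2-\Sigma_{-4},\qquad \Sigma_1=2\,(2+\Sigma_{-4}-2\Sigma_4-\Sigma_2).$$
The image of $\nabla$ under $(\Sigma_{-4},\Sigma_4)$ is the lattice polygon with vertices $(0,0)$, $(2,0)$, $(2,2)$, $(0,1)$. It has a regular unimodular triangulation, as every lattice polygon does.

If the weight $2$ occurs, adjoin the coordinate $\Sigma_2$ with $0\le\Sigma_2\le2+\Sigma_{-4}-2\Sigma_4$. Now every $\Sigma_k$ is a nonnegative integral affine function. For each $k$, adjoin one at a time all but the last of the coordinates of weight $k$. Each ranges from $0$ to $\Sigma_k$ minus the preceding ones.

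The result is $\nabla$ with its lattice, and every step is covered by Lemma 1.1.4. ∎

We now use the projection along $e_1,\dots,e_r$, as in [BR][BN]. For $\nu\in N_{\mathbb R}$ put
$$\mu_j(\nu):=\min_{i\in I_j}\nu_i,\qquad \bar\nu:=\nu-\sum_j\mu_j(\nu)e_j,\qquad \Gamma:=\{\nu\mid\mu_1(\nu)=\dots=\mu_r(\nu)=0\}.$$
The set $\Gamma$ is a union of faces of $K$. Hence it is a union of cones $\sigma$ over simplices of the triangulation above.

Every $\nu$ is uniquely the sum of an element $\bar\nu\in\Gamma$ and a combination $\sum\mu_je_j$. The point $\nu$ is integral if and only if $\bar\nu$ and all $\mu_j$ are, and it lies in $K$ if and only if all $\mu_j\ge0$. Therefore:

- The images of the cones $\sigma\subset\Gamma$ form a complete unimodular fan in $N/\sum\mathbb Ze_j$. Let $\mathbb P$ be its toric variety, of dimension $n+r$.
- The cones $\sigma+\sum_j\mathbb R_{\ge0}e_j$ and their faces form a unimodular fan with support $K$ and generators in $\nabla$. Let $V$ be its toric variety.

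The map $V\to\mathbb P$ is a direct sum of line bundles $\mathcal L_1^{-1}\oplus\dots\oplus\mathcal L_r^{-1}$, where $e_j$ scales the $j$-th summand. For $i\in I_j$, the regular function $\chi^{m_i}$ is linear on that summand. So it is a section of $\mathcal L_j$.

**Lemma 2.2.2.** *$\mathbb P$ is projective, $\mathcal L_j$ is generated by the $\chi^{m_i}$ with $i\in I_j$, and $\bigotimes_j\mathcal L_j\cong\omega_{\mathbb P}^{-1}$.*

*Proof.* Let $\psi$ be a convex piecewise linear function on $K$ which defines the triangulation of Proposition 2.2.1. Consider $\psi(\bar\nu)-C\sum_j\mu_j(\nu)$. After adding a linear function, it descends to a piecewise linear function on the fan of $\mathbb P$.

If all $\mu_j$ are linear across a wall, then so is $\nu\mapsto\bar\nu$, and our function is strictly convex there because $\psi$ is. Across any other wall $-\sum\mu_j$ is strictly convex. So the function is strictly convex for large $C$, and $\mathbb P$ is projective.

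On each $\sigma\subset\Gamma$ some coordinate $\nu_i$ with $i\in I_j$ vanishes identically. Then $\chi^{m_i}$ has no zero on the chart of $\sigma$.

Finally, $\eta\in M$ takes the value one on all generators of the fan of $V$. So $\omega_V$ is trivial, and we restrict it to the zero section. ∎

### 2.3. The manifolds $X_t$.

**Definition 2.3.1.** Put $c_1=t$ and $c_i=1$ for $i\ne1$. Let
$$f_j:=\sum_{i\in I_j}c_i\chi^{m_i},\qquad X_t:=\{f_1=\dots=f_r=0\}\subset\mathbb P.$$

For general coefficients $(c_i)$, Bertini's theorem shows that the zero locus is smooth and transversal to all torus orbits, and that $f:=\sum f_j$ is nondegenerate with respect to $\Delta$. The torus of $V$ acts on the coefficients, and its orbits are the level sets of $\prod c_i^{w_i}$. Hence these properties hold for $X_t$ for all but finitely many $t$. We consider only such $t$, which include all small $t\neq0$.

We shall need equations for the part of $X_t$ in the open torus. Let $j',j''$ be the negative indices in $I_j$. Put
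$$z_i:=\chi^{m_i-m_{j''}}\ \ (i\in I_j\cap I_+),\qquad y_j:=\chi^{m_{j'}-m_{j''}},\qquad \rho:=\chi^{\eta-\sum_j m_{j''}}.$$
These generate the characters of the torus of $\mathbb P$. By the presentation of $M$, the open part of $X_t$ is given by
$$\prod_{i\in I_+}z_i^{w_i}=y_1^4y_2^2\cdots y_r^2,\qquad \rho^2=y_1\cdots y_r,\qquad 1+y_j+\sum_{i\in I_j\cap I_+}c_iz_i=0\quad(1\le j\le r). \tag{2.1}$$

**Proposition 2.3.2.** *$X_t$ is a connected and simply connected smooth projective $n$-fold with trivial canonical bundle.*

*Proof.* The canonical bundle is trivial by Lemma 2.2.2 and adjunction. The open part (2.1) is dense by transversality.

Use the linear equations with $j\ge2$ to eliminate $y_2,\dots,y_r$, and the equation for $\rho^2$ to eliminate $y_1$. With $\xi=tz_1$, there remain two equations
$$\xi+z_2+z_3=A,\qquad \xi z_2z_3=B,$$
where $A$ and $B$ are functions of the $n-1$ free variables $z_4,\dots,z_{n+1},\rho$, and $B$ is a unit. Thus $X_t$ is irreducible, and it is birational to the family of plane cubics
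$$B(\xi+z_2+z_3)^3=A^3\xi z_2z_3$$
over a rational base. This family has the section $(0:1:-1)$. Its $j$-invariant is not constant, since $A^3/B$ depends on $\rho$.

Take a smooth projective birational model $X'\to\mathbb P^{n-1}$ of this family. Then $\pi_1(X')=\pi_1(X_t)$. The section is defined outside codimension two, so the fibres there have a smooth point. By [No, Lemma 1.5], the fundamental group of a general fibre surjects onto $\pi_1(X')$.

This surjection factors through the fundamental group of the preimage of a general line. That preimage is a smooth elliptic surface over $\mathbb P^1$ with a section and nonconstant $j$-invariant, so it is simply connected. ∎

## 3. Hodge numbers.

### 3.1. A sum over dual faces.

The next formula is that of Batyrev–Borisov [BB] and Borisov–Mavlyutov [BM]. We include a proof, since we do not assume a nef-partition and we shall use the argument again for the limit.

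**Proposition 3.1.1.** *We have $h^{p,q}(X_t)=\sum\ell^*_i(F)\,\ell^*_j(F^*)$, where the sum is over all faces $F\le\Delta$ and all $i,j$ with*
$$q=i+j-r,\qquad p-q=|F|-2i.$$

*Proof.* The function $f$ is linear on the fibres of $V\to\mathbb P$, and it vanishes on a whole fibre exactly over $X_t$. Hence
$$L^rE(X_t)=E(f^{-1}(0))-E(f^{-1}(1)).$$

We compute the right side orbit by orbit. Let $\tau$ be a cone of $V$ whose relative interior lies in that of the cone over $F^*$. On the orbit of $\tau$, the function $f$ restricts to $f_F=\sum_{m_i\in F}c_i\chi^{m_i}$. The orbit is the product of a torus of dimension $|F^*|-\dim\tau$ with the torus of $M\cap\mathbb RF$.

If $F\neq\emptyset$, then $f_F$ is homogeneous of degree one on the latter torus. So $\{f_F=0\}\cong\mathbb C^*\times Z_F$, and $\{f_F=1\}$ is isomorphic to the complement of $Z_F$ in its torus. Therefore the orbit contributes $(L-1)^{|F^*|-\dim\tau}e(F)$. This also holds for $F=\emptyset$.

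Our fan is unimodular with generators at height one. So the interior lattice points of the cone over $F^*$ have generating function $\sum_\tau(T/(1-T))^{\dim\tau}$. Ehrhart reciprocity at $T=1/L$ gives $\sum_\tau(L-1)^{|F^*|-\dim\tau}=h^*_{F^*}(L)$. Thus
$$L^rE(X_t)=\sum_{F\le\Delta}e(F)\,h^*_{F^*}(L). \tag{3.1}$$

Insert Theorem 1.2.1 and use $[G,F]\cong[F^*,G^*]^*$. By Definition 1.1.1,
$$L^rE(X_t)=\sum_{G\le\Delta}(-u)^{|G|}\,\ell^*_G(v/u)\,\ell^*_{G^*}(L).$$
Since $X_t$ is smooth and projective, we obtain its Hodge numbers by comparing coefficients. ∎

### 3.2. Box points.

**Definition 3.2.1.** Let $\Theta:=(\mathbb Rw+\mathbb Z\eta+\mathbb Z^I)/\mathbb Z^I$. We represent $\theta\in\Theta$ by a vector in $[0,1)^I$ and put
$$\operatorname{age}\theta:=\sum_i\theta_i,\qquad \alpha(\theta):=\#\{i\in I_+\mid\theta_i=0\},\qquad\beta(\theta):=\#\{i\in I_-\mid\theta_i=0\}.$$

A real combination $\sum\lambda_im_i$ lies in $M$ if and only if the class of $\lambda$ lies in $\Theta$. So for the simplex $\sigma$ on the vertices indexed by $A\subsetneq I$, Theorem 1.1.2 (4) gives
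$$\ell^*_\sigma=\sum_{\operatorname{supp}\theta=A}T^{\operatorname{age}\theta}. \tag{3.2}$$

Every $\theta$ is uniquely $cw+\epsilon\eta$ with $0\le c<1$ and $\epsilon\in\{0,1\}$. We have $\alpha(\theta)>0$ if and only if $4c\in\mathbb Z$. These eight elements are as follows.

**Table of box points.**

| $(c,\epsilon)$ | age | $\alpha$ | $\beta$ | face on $\operatorname{supp}\theta$ |
|---|---|---|---|---|
| $(0,0)$ | $0$ | $n+1$ | $2r$ | $\emptyset$ |
| $(0,1)$ | $r$ | $n+1$ | $0$ | none |
| $(\frac12,0)$ | $b$ | $n+1-2b$ | $2r$ | $F_0$ |
| $(\frac12,1)$ | $b+r$ | $n+1-2b$ | $0$ | none |
| $(\frac14,1)$ | $a+1$ | $s$ | $2r-2$ | $F_1$ |
| $(\frac34,1)$ | $a+b+1$ | $s$ | $2r-2$ | $F_1$ |
| $(\frac14,0)$ | $a+r-1$ | $s$ | $2$ | $F_2$ |
| $(\frac34,0)$ | $a+b+r-1$ | $s$ | $2$ | $F_2$ |

Here $F_0$ is spanned by the $m_i$ of weight $1$, $F_1$ by those of weights $1,2,-4$, and $F_2$ by those of weights $1,2,-2$. Thus
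$$|F_0|=2b,\qquad |F_1|=2a+b+2,\qquad |F_2|=2a+b+2r-2.$$
The equations in the proof of Proposition 2.2.1 give
$$F_1^*\cong2S_{2r-3}\times S_{s-1},\qquad F_2^*\cong2S_1\times2S_{s-1}. \tag{3.3}$$

The following count is of the same kind as the formula for hypergeometric Hodge numbers in [CG].

**Lemma 3.2.2.**
$$T^{-r}\ell^*_\Delta=\langle0;n\rangle+\langle r;n-r\rangle+\langle b;n-b\rangle+\langle a+1;r-1\rangle+\langle a+b+1;b+r-1\rangle.$$

*Proof.* Every point of the cone over $\Delta$ is uniquely $\sum\lambda_im_i$ with $\lambda\ge0$ and $\min_{i\in I_+}\lambda_i=0$. It is integral exactly when $\lambda=\theta+k$ with $\theta\in\Theta$ and $k\in\mathbb Z_{\ge0}^I$. The condition on the minimum says that $k$ vanishes at one or more of the $\alpha(\theta)$ positive indices where $\theta$ vanishes. Since $\#I=D+1$, the Ehrhart series of $\Delta$ is
$$\sum_\theta T^{\operatorname{age}\theta}\,\frac{1-T^{\alpha(\theta)}}{(1-T)^{D+1}}.$$
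So $h^*_\Delta=\sum_\theta T^{\operatorname{age}\theta}[\alpha]_T$. By Theorem 1.1.2 (2), Lemma 2.1.3 and (3.2),
$$\ell^*_\Delta=\sum_\theta T^{\operatorname{age}\theta}\bigl([\alpha]_T-[\min(\alpha,\beta)]_T\bigr).$$
The rows belonging to $F_0$ and $F_1$ give zero, since $n+1-2b\le r$ and $s\le r-1$. The other five rows give the five terms stated, in the order of the table. ∎

**Theorem 3.2.3.** *The Hodge numbers of $X_t$ have the following properties.*

1. *$h^{p,q}=0$ unless $p+q=n$ or $p-q\in\{0,b,-b\}$.*
2. *$X_t$ is a Calabi–Yau $n$-fold with $h^{n-1,1}=1$.*
3. *If $s\ge2$, then*
$$h^{n-q,q}=1\ \ (0\le q\le a),\qquad h^{a+b,a}>0,\qquad h^{a+b-1,a+1}=0.$$

*Proof.* We apply Proposition 3.1.1. By Lemma 2.1.3 and (3.2), only the faces $\emptyset,F_0,F_1,F_2,\Delta$ contribute.

The face $\Delta$ has $\Delta^*=\emptyset$ and $|\Delta|=n+2r$. It contributes only to $p+q=n$, and its contribution to $h^{n-q,q}$ is the coefficient of $T^q$ in Lemma 3.2.2. The faces $\emptyset$ and $F_0$ contribute only to $p=q$. The faces $F_1$ and $F_2$ contribute only to $p-q=\pm b$. This proves (1).

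Consider the terms of $F_1$ and $F_2$ with $p-q=b$.

- For $F_1$ we have $i=a+1$, so $q=a+j-(r-1)$. By (3.3) and Lemma 1.1.3, the first nonzero term has $j=r-1$. So $F_1$ contributes nothing for $q<a$, and it contributes $\binom{r-2}{s-1}>0$ for $q=a$.
- For $F_2$ we have $i=a+r-1$, so $q=a+j-1$. By Theorem 1.1.2 (3), it contributes nothing for $q<a$. For $q=a$ it contributes $1$ if $s\le2$, and $0$ otherwise.

Since $a\ge2$, these faces do not affect $q=0,1$. In Lemma 3.2.2 only $\langle0;n\rangle$ has terms of degree $0$ or $1$. Together with Proposition 2.3.2, this proves (2).

Let $s\ge2$. Then $r>a$ and $b>a$, so only $\langle0;n\rangle$ has terms of degree at most $a$. A proper face can contribute to $h^{n-q,q}$ only if $n-2q\le b$, that is, if $q\ge a+(s-1)/2$. Hence $h^{n-q,q}=1$ for $q\le a$.

We have already seen that $h^{a+b,a}>0$. Finally, let $(p,q)=(a+b-1,a+1)$. Then $p+q=n+1-s\neq n$ and $0<p-q<b$, so $h^{p,q}=0$ by (1). ∎

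### 3.3. The limit at $t=0$.

Let $H^k_{\lim}$ be the limit mixed Hodge structure on $H^k(X_t)$ at $t=0$. Let $\mathcal N$ be the logarithm of the unipotent part of the monodromy.

**Theorem 3.3.1.** *We have $\mathcal N^n\neq0$ on $H^n_{\lim}$. If $s=2$, then $H^n_{\lim}$ is of Hodge–Tate type.*

*Proof.* The decomposition which gives (3.1) holds in families. So (3.1) remains true for $E_\infty$, with $e_\infty(F):=L\,E_\infty(Z_F)-(L-1)^{\dim F}$ in place of $e(F)$. A proper face is a simplex whose monomials are its vertices. For such a face Theorem 1.2.2 gives $e_\infty(F)=e(F)$. Hence
$$L^r\bigl(E_\infty(X_t)-E(X_t)\bigr)=e_\infty(\Delta)-e(\Delta). \tag{3.4}$$

Put $\kappa(\theta):=u^{\operatorname{age}(-\theta)}v^{\operatorname{age}\theta}$. The sum of the two exponents is $\#\operatorname{supp}\theta$. Theorem 1.2.1, Lemma 2.1.3 and (3.2) give
$$(-1)^De(\Delta)=u^D\ell^*_\Delta(v/u)+\sum_\theta\kappa(\theta)\,[\min(\alpha,\beta)]_L. \tag{3.5}$$

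The only vertex of positive height is $m_1$, and $w_1>0$. So $\mathcal S$ is the triangulation whose maximal cells each omit one vertex of positive weight. Its interior cells are the simplices $\sigma_J$ on $I\setminus J$, for $\emptyset\ne J\subset I_+$. The cell $\sigma_J$ has codimension $\#J-1$, and
$$e(\sigma_J)=(-1)^{D+1-\#J}\sum_{\theta|_J=0}\kappa(\theta).$$
Since $\sum_J(-1)^{\#J-1}=1$, Theorem 1.2.2 gives $e_\infty(\Delta)=\sum_J(1-L)^{\#J-1}e(\sigma_J)$. Therefore
$$(-1)^De_\infty(\Delta)=\sum_\theta\kappa(\theta)\sum_{k\ge1}\binom{\alpha}{k}(L-1)^{k-1}=\sum_\theta\kappa(\theta)\,[\alpha]_L. \tag{3.6}$$

Let $k\ne n$. By Theorem 3.2.3 (1) and $b\ge3$, no two adjacent Hodge numbers of $H^k(X_t)$ are nonzero. As $\mathcal N$ has type $(-1,-1)$, it vanishes on $H^k_{\lim}$. So $H^k_{\lim}$ is pure and has the same Hodge numbers as $H^k(X_t)$. The difference (3.4) thus comes from $H^n$ alone.

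Now $D\equiv n \pmod 2$. By (3.4)–(3.6) and Proposition 3.1.1, the Hodge–Deligne polynomial of $H^n_{\lim}$ is
$$R(u,v)+L^{-r}\sum_{\alpha(\theta)>\beta(\theta)}\kappa(\theta)\,(L^\beta+\dots+L^{\alpha-1}),$$
where $R$ is the contribution of the proper faces of $\Delta$ to $H^n(X_t)$. All the terms have nonnegative coefficients. The row $(0,1)$ of the table contributes $1+L+\dots+L^n$. Hence $H^n_{\lim}$ has a part of weight $0$, which means that $\mathcal N^n\neq0$.

Let $s=2$. Then $\alpha>\beta$ occurs only for $c\in\{0,\frac12\}$. In these rows $\theta=-\theta$, so $\kappa(\theta)$ is a power of $L$. Moreover $n=2a+b+1\not\equiv b\pmod 2$, so $F_1$ and $F_2$ do not contribute to $R$. The whole polynomial is therefore a polynomial in $L$. ∎

## 4. Application to mirror symmetry.

### 4.1. Orbifolds.

Let $Y$ be a projective variety of dimension $n$ with Gorenstein quotient singularities. Its *orbifold Hodge numbers* [CR] are
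$$h^{p,q}_{\rm orb}(Y)=h^{p,q}(Y)+\sum_Zh^{p-\iota(Z),\,q-\iota(Z)}(Z).$$
Here $Z$ runs over the twisted sectors. Each is a connected projective variety with quotient singularities, and its age $\iota(Z)$ is a positive integer.

These numbers equal the stringy Hodge numbers of [B1] (see [Y]). The ordinary cohomology of $Y$ is pure and satisfies hard Lefschetz [St, §1].

**Proposition 4.1.1.** *Let $0\le a\le n$, and assume that $h^{q,q}_{\rm orb}(Y)=1$ for $0\le q\le a$. Then*
$$h^{p,a}_{\rm orb}(Y)\le h^{p+1,a+1}_{\rm orb}(Y)\qquad\text{whenever }p+a<n.$$

*Proof.* The powers of an ample class give $h^{q,q}(Y)\ge1$. A twisted sector of age $q$ adds $h^{0,0}(Z)=1$ to $h^{q,q}_{\rm orb}(Y)$. Hence all twisted sectors have age greater than $a$, and $h^{p,a}_{\rm orb}(Y)=h^{p,a}(Y)$. By hard Lefschetz,
$$h^{p,a}(Y)\le h^{p+1,a+1}(Y)\le h^{p+1,a+1}_{\rm orb}(Y).\qquad∎$$

### 4.2. Non-existence of mirrors.

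**Definition 4.2.1** [M1]. Take a family of Calabi–Yau $n$-folds with $h^{n-1,1}=1$ over a punctured disc. Make the monodromy unipotent by a finite base change, and let $W$ be the weight filtration of $H^n_{\lim}$. The origin is a *large complex structure limit* if
$$\dim W_0=\dim W_1=1,\qquad\dim W_2=2,\qquad\mathcal N(W_2)=W_0.$$

**Theorem 4.2.2.** *For every $n\ge7$ there is a smooth projective family $X_t$ of simply connected Calabi–Yau $n$-folds with $h^{n-1,1}=1$, over a punctured disc, with the following properties.*

1. *The family is versal at a general $t$, and $t=0$ is a large complex structure limit. If $n\neq7,10$, then $H^n_{\lim}$ is of Hodge–Tate type.*
2. *No compact Kähler $n$-fold $Y$ satisfies $h^{p,q}(Y)=h^{n-p,q}(X_t)$ for all $p,q$.*
3. *If $n\ge8$, no projective $n$-fold $Y$ with Gorenstein quotient singularities satisfies $h^{p,q}_{\rm orb}(Y)=h^{n-p,q}(X_t)$ for all $p,q$.*

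*Proof.* For $s=2$ and fixed $a$, the dimension $n=2a+b+1$ takes every value from $3a+2$ to $4a+1$. These intervals cover $n=8,9$ and all $n\ge11$. For $n=10$ we take $(a,b,s)=(2,4,3)$, and for $n=7$ we take $(2,3,1)$. By Proposition 2.3.2 and Theorem 3.2.3 (2), the $X_t$ are manifolds of the required kind.

(1) By Theorem 3.3.1, $H^n_{\lim}$ contains an $\mathcal N$-string of types $(n,n),\dots,(1,1),(0,0)$. Since $h^{0,n}=h^{1,n-1}=1$, this string accounts for all types $(p,q)$ with $p\le1$. By symmetry it accounts for all types with $q\le1$. This gives the conditions of Definition 4.2.1.

The period map is not constant and $h^1(T_{X_t})=1$, so the Kodaira–Spencer map is an isomorphism at a general $t$. The last assertion is the case $s=2$ of Theorem 3.3.1.

(3) Here $s\ge2$. Suppose that $Y$ exists. Since $n-a-b=r$, Theorem 3.2.3 (3) gives
$$h^{q,q}_{\rm orb}(Y)=1\ \ (0\le q\le a),\qquad h^{r,a}_{\rm orb}(Y)>0,\qquad h^{r+1,a+1}_{\rm orb}(Y)=0.$$
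As $r+a=n-b<n$, this contradicts Proposition 4.1.1.

(2) For $n\ge8$ we would have $h^{r,a}(Y)>h^{r+1,a+1}(Y)$, which contradicts hard Lefschetz.

For $n=7$, Lemma 3.2.2 gives $\langle0;7\rangle+\langle2;5\rangle+\langle3;4\rangle$. By the proof of Theorem 3.2.3, each of $F_1$ and $F_2$ adds one to $h^{5,2}$ and to $h^{2,5}$. So the Hodge numbers of $H^7(X_t)$ are
$$(1,1,4,3,3,4,1,1).$$
Then $h^{2,2}(Y)=4>3=h^{3,3}(Y)$, again contradicting hard Lefschetz. ∎

**Corollary 4.2.3.** *Let $n\ge8$. Let $Y$ be a projective $n$-fold with Gorenstein canonical singularities which is crepant birational to a projective variety with Gorenstein quotient singularities. Then the stringy Hodge numbers of $Y$ do not satisfy $(*)$ with $X=X_t$. In particular, $X_t$ is not birational to a member of any Batyrev–Borisov mirror pair.*

*Proof.* The stringy $E$-function is invariant under crepant birational maps [B1], which gives the first assertion. The two members of a Batyrev–Borisov pair have mirror stringy Hodge numbers [BB]. Each has a projective crepant partial resolution with quotient singularities, obtained from a simplicial subdivision of the ambient fan. Since birational maps between such Calabi–Yau varieties are crepant, the second assertion follows. ∎

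**Remark 4.2.4.** The theorem says nothing about $n\le6$. It does not treat orbifolds twisted by discrete torsion, or canonical singularities with no crepant orbifold model. Nor does it exclude a partner which matches only a sub-variation of Hodge structure, as in the formulation of [M2], without satisfying $(*)$.

**Remark 4.2.5.** The decomposition $\eta=\frac12\sum_{i\in I_-}m_i$ has the form studied in [BL]. It suggests that the mirror of $X_t$ is noncommutative, given by the even Clifford algebra of a quadratic form in $2r$ variables over $\mathbb P(1^{2b},2^{2a-b},4^s)$. We neither prove nor use this.

### 4.3. Examples.

**Example 4.3.1.** The proofs of Theorems 3.2.3 and 4.2.2 give the following values. In each row, the last two entries are the pair which a mirror cannot have.

| $n$ | $(a,b,s)$ | $w$ | $h^{a+b,a}$ | $h^{a+b-1,a+1}$ |
|---|---|---|---|---|
| $7$ | $(2,3,1)$ | $(1^6,2,4,(-4)^2,(-2)^2)$ | $h^{5,2}=4$ | $h^{4,3}=3$ |
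| $8$ | $(2,3,2)$ | $(1^6,2,4^2,(-4)^2,(-2)^4)$ | $h^{5,2}=2$ | $h^{4,3}=0$ |
| $9$ | $(2,4,2)$ | $(1^8,4^2,(-4)^2,(-2)^4)$ | $h^{6,2}=2$ | $h^{5,3}=0$ |
| $10$ | $(2,4,3)$ | $(1^8,4^3,(-4)^2,(-2)^6)$ | $h^{6,2}=1$ | $h^{5,3}=0$ |
| $11$ | $(3,4,2)$ | $(1^8,2^2,4^2,(-4)^2,(-2)^6)$ | $h^{7,3}=3$ | $h^{6,4}=0$ |

**Example 4.3.2.** By (2.1), the eightfold of the Introduction is a smooth compactification of
$$\begin{gathered}
1+y_1+tz_1+z_2+\dots+z_7=0,\qquad 1+y_2+z_8=0,\qquad 1+y_3+z_9=0,\\
z_1\cdots z_6\,z_7^2\,z_8^4\,z_9^4=y_1^4y_2^2y_3^2,\qquad \rho^2=y_1y_2y_3
\end{gathered}$$
in $(\mathbb C^*)^{13}$. The Hodge numbers of $H^8$ begin with $1,1,1,3$, and its limit at $t=0$ is Hodge–Tate. The group $H^7$ has dimension four and contains only the types $(5,2)$ and $(2,5)$.
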